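\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[A short proof of boundary layer convergence]{A short proof of the convergence of boundary layers for a chemotaxis model with physical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aerobic bacteria in a drop of water gather in a thin layer at its surface. For the one-dimensional chemotaxis-consumption model with zero-flux and Dirichlet boundary conditions, Carrillo, Hong and Wang justified the corresponding boundary layer expansion as the oxygen diffusivity $\ve$ tends to zero. We give a short, self-contained proof of their theorem, with the same profiles and the same three rates. We replace the density $u$ by $ue^{-v}$, where $v$ is the oxygen concentration. This unknown has no leading-order layer, and its equation does not contain $v_x$ when written in divergence form. The proof needs no higher-order layer profiles and no smallness assumption. It applies on every finite time interval to all nonnegative data $(u_0,v_0)\in H^1\times H^2$ for which $v_0$ takes the prescribed boundary value.
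\end{abstract}
\maketitle

\section{Introduction}

Aerobic bacteria swim up the gradient of the oxygen that they consume. Tuval et al.\ \cite{Tuval} observed that in a sessile drop they accumulate near the air-water interface. They modelled this by coupling a system of Keller--Segel type \cite{KS} to a fluid, with no flux of bacteria and a saturated oxygen level $v_*>0$ at the interface. On $\I=(0,1)$ the fluid is at rest, and the bacterial density $u$ and oxygen concentration $v$ satisfy
\begin{equation}\label{orig}
\begin{cases}
u_t=(u_x-uv_x)_x,\qquad v_t=\ve v_{xx}-uv, & x\in\I,\ t>0,\\
u_x-uv_x=0,\qquad v=v_*\ \text{ if }\ve>0, & x\in\partial\I,\ t>0,\\
(u,v)(x,0)=(u_0,v_0)(x).
\end{cases}
\end{equation}
When $\ve=0$ the oxygen at the boundary is depleted and does not stay equal to $v_*$. A layer of width $\sqrt\ve$ therefore forms when $\ve>0$ is small.

Steady states with such a layer were constructed by Lee, Wang and Yang \cite{LWY}, and their stability in one dimension was proved by Hong and Wang \cite{HW21}. Global solvability in balls for fixed $\ve$ was studied by Lankeit and Winkler \cite{LW}. The limit $\ve\to0$ in the evolution problem \eqref{orig} was justified by Carrillo, Hong and Wang \cite[Theorems 2.1 and 2.2]{CHW}. They take data in $H^6\times H^7$ with compatibility conditions that force $u_0=0$ on $\partial\I$. They construct two orders of layer profiles in high-order weighted Sobolev spaces and control the remainder by a bootstrap argument and Hardy's inequality. The last step limits the time interval in terms of $v_*$. The sequel of Hong and Wang \cite{HW24} treats non-degenerate data. It introduces corner correctors and regularized profiles, and reaches arbitrary times by a cancellation technique.

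The purpose of this paper is to prove the theorems of \cite{CHW} without these constructions. There are two difficulties. The first is that the drift $v_x$ has size $\ve^{-1/2}$ in the layer. We remove it by setting $w=ue^{-v}$, so that
\[
(e^vw)_t=(e^vw_x)_x,\qquad w_x|_{\partial\I}=0 .
\]
Energy estimates for this equation involve $v_t$ but not $v_x$, and the second equation of \eqref{orig} controls $v_t$ uniformly in $\ve$. One pair of multipliers, $w$ and $v_t$, then gives both the basic global bound and the basic error estimate. The second difficulty is that the expansion of $\int_0^xu$ in \cite{CHW} contains a first-order outer profile. We do not put this profile into the approximate solution. We show instead that the error divided by $\sqrt\ve$ almost solves the linearized outer problem, which yields the profile and the rate together.

Several ingredients are borrowed. The profiles are those of \cite{CHW}, and the anti-derivative formulation comes from \cite{CLW,HW21,CHW}. The substitution $w=ue^{-v}$ is classical for chemotaxis with a non-diffusing signal \cite{FT,CPZ}, and it underlies the steady-state analysis in \cite{LWY}. The estimate of $\ve V_{xx}$ in Lemma \ref{lem-defect} is of a type familiar from one-dimensional vanishing viscosity problems (cf.\ \cite{FS,HWZ}). Our account of \cite{HW24} follows its abstract. The exponential weights below may be related to the cancellation used there, and we claim no priority for them or for convergence on arbitrary time intervals.

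Section \ref{sec-results} defines the profiles and states the results. Section \ref{sec-reg} gives uniform bounds and the regularity of the leading profiles, and Section \ref{sec-conv} proves convergence. The appendices contain the local existence argument and the textbook facts that we use. No result of the papers cited above is used in the proofs.

\section{Statement of main results}\label{sec-results}

\noindent{\bf Notation.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\I)$, $\|\cdot\|=\|\cdot\|_2$, and $L^p_TH^k=L^p(0,T;H^k(\I))$. An integral without limits is taken over $\I$.
\item $Y_T=C([0,T];H^1)\cap H^1(0,T;L^2)$ and $X_T=Y_T\cap L^2_TH^2$, each with the sum of the norms. The same space on a half-line is written $X_T(\mathbb R_\pm)$.
\item Unless stated otherwise, constants $C,C_1,C_2$ depend on $T$ and the initial data but not on $\ve$. Inequalities between functions of $t$ hold for almost every $t\in(0,T)$.
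\end{itemize}
Throughout the paper we assume that
\begin{equation}\label{data}
u_0\in H^1,\qquad v_0\in H^2,\qquad u_0\ge0,\qquad v_0\ge0,\qquad v_0(0)=v_0(1)=v_* .
\end{equation}

\subsection{Outer- and boundary-layer profiles}
Let $M=\int u_0$, $\varphi=\int_0^x(u-M)\,\mathrm dy$ and $\varphi_0=\int_0^x(u_0-M)\,\mathrm dy$. Then \eqref{orig} becomes
\begin{equation}\label{refor}
\begin{cases}
\varphi_t=\varphi_{xx}-(\varphi_x+M)v_x,\qquad v_t=\ve v_{xx}-(\varphi_x+M)v,\\
\varphi|_{\partial\I}=0,\qquad v|_{\partial\I}=v_*\ \text{ if }\ve>0,\qquad (\varphi,v)|_{t=0}=(\varphi_0,v_0).
\end{cases}
\end{equation}
The leading outer profile $(\varphi^0,v^0)$, denoted by $(\varphi^{I,0},v^{I,0})$ in \cite{CHW}, is the solution with $\ve=0$. We put $u^0=\varphi^0_x+M$.

The layer variables are $z=x/\sqrt\ve$ and $\xi=(x-1)/\sqrt\ve$. The left profile $v^{B,0}(z,t)$ is the solution $b$ of
\begin{equation}\label{layer}
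\begin{cases}
b_t=b_{zz}-u^0(0,t)\big[(v^0(0,t)+b)e^{b}-v^0(0,t)\big],\qquad z>0,\\
b(0,t)=v_*-v^0(0,t),\qquad b(\infty,t)=0,\qquad b(z,0)=0 .
\end{cases}
\end{equation}
The right profile $v^{b,0}(\xi,t)$ solves the same problem on $\xi<0$, with $(u^0,v^0)(1,t)$ in place of $(u^0,v^0)(0,t)$. Set
\begin{equation}\label{ulayer}
\begin{aligned}
u^{B,0}&=u^0(0,t)\big(e^{v^{B,0}}-1\big), &\qquad \varphi^{B,1}&=-\int_z^\infty u^{B,0}(y,t)\,\mathrm dy,\\
u^{b,0}&=u^0(1,t)\big(e^{v^{b,0}}-1\big), & \varphi^{b,1}&=\int_{-\infty}^\xi u^{b,0}(y,t)\,\mathrm dy .
\end{aligned}
\end{equation}
Finally, the first-order outer profile solves
\begin{equation}\label{outer1}
\begin{cases}
\varphi^{I,1}_t=\varphi^{I,1}_{xx}-u^0v^{I,1}_x-v^0_x\varphi^{I,1}_x,\qquad v^{I,1}_t=-u^0v^{I,1}-v^0\varphi^{I,1}_x,\\
\varphi^{I,1}(0,t)=-\varphi^{B,1}(0,t),\qquad \varphi^{I,1}(1,t)=-\varphi^{b,1}(0,t),\\
(\varphi^{I,1},v^{I,1})|_{t=0}=(0,0).
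\end{cases}
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume \eqref{data} and let $T>0$. The profiles above exist and are unique in the classes
\[
u^0,v^0\in X_T,\qquad v^{B,0}\in X_T(\mathbb R_+),\qquad v^{b,0}\in X_T(\mathbb R_-),\qquad (\varphi^{I,1},v^{I,1})\in X_T\times Y_T .
\]
For every $\ve\in(0,1)$, problem \eqref{refor} has a unique solution $(\varphi^\ve,v^\ve)\in L^\infty(0,T;H^2\times H^2)$. Uniformly on $[0,1]\times[0,T]$,
\begin{subequations}\label{exp}
\begin{align}
\varphi^\ve&=\varphi^0+\ve^{1/2}\big[\varphi^{I,1}(x,t)+\varphi^{B,1}(z,t)+\varphi^{b,1}(\xi,t)\big]+O(\ve^{5/8}),\label{exp-a}\\
\varphi^\ve_x&=\varphi^0_x+\varphi^{B,1}_z(z,t)+\varphi^{b,1}_\xi(\xi,t)+O(\ve^{1/4}),\label{exp-b}\\
v^\ve&=v^0+v^{B,0}(z,t)+v^{b,0}(\xi,t)+O(\ve^{1/2}).\label{exp-c}
\end{align}
\end{subequations}
\end{theorem}

In the original variables this reads as follows.

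\begin{theorem}\label{thm2}
Assume \eqref{data} and let $T>0$. For every $\ve\in(0,1)$, problem \eqref{orig} has a unique solution $(u^\ve,v^\ve)\in L^\infty(0,T;H^1\times H^2)$. Uniformly on $[0,1]\times[0,T]$,
\begin{align*}
u^\ve&=u^0+u^{B,0}(z,t)+u^{b,0}(\xi,t)+O(\ve^{1/4}),\\
v^\ve&=v^0+v^{B,0}(z,t)+v^{b,0}(\xi,t)+O(\ve^{1/2}).
\end{align*}
\end{theorem}

\begin{remark}
We compare these statements with Theorems 2.1 and 2.2 of \cite{CHW}.
\begin{itemize}
\item The hypotheses there imply \eqref{data}. The conclusions there are the ones above, for $\ve<\ve_0$ and on an interval $[0,T_0(v_*)]$ with $T_0(v_*)\to\infty$ as $v_*\to0$. They follow by taking, for example, $T_0=1/v_*$ and $\ve_0=1$. By uniqueness, our profiles coincide with the smoother ones constructed there.
\item The right profiles are defined for $\xi\le0$. We therefore read the expressions $(1-x)/\sqrt\ve$ and $\varphi^{b,1}(1,t)$ in the arXiv version of \cite{CHW} as $\xi$ and $\varphi^{b,1}|_{\xi=0}$, in agreement with the matching conditions given there.
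\end{itemize}
\end{remark}

\section{Uniform bounds and regularity of the profiles}\label{sec-reg}

Put $w=ue^{-v}$, $w_0=u_0e^{-v_0}$ and $f(s)=se^s$. Then \eqref{orig} takes the form
\begin{equation}\label{wsys}
\begin{cases}
(e^vw)_t=(e^vw_x)_x,\qquad v_t=\ve v_{xx}-wf(v),\\
w_x|_{\partial\I}=0,\qquad v|_{\partial\I}=v_*\ \text{ if }\ve>0,\qquad (w,v)|_{t=0}=(w_0,v_0).
\end{cases}
\end{equation}
Integrating the first equation in $x$ shows that $\int e^vw=M$ and that $\varphi=\int_0^x(e^vw-M)\,\mathrm dy$ satisfies
\begin{equation}\label{flux}
\varphi_t=e^vw_x,\qquad \varphi_x+M=e^vw .
\end{equation}
Hence a solution of \eqref{wsys} gives a solution of \eqref{refor}. The first lemma treats $\ve=0$ and $\ve>0$ together.

\begin{lemma}\label{lem-global}
For each $\ve\in[0,1)$, problem \eqref{wsys} has a unique solution $(w^\ve,v^\ve)\in X_T\times Y_T$, and
\begin{equation}\label{unif}
w^\ve\ge0,\qquad 0\le v^\ve\le\|v_0\|_\infty,\qquad \|w^\ve\|_{H^1}+\|v^\ve_t\|\le C .
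\end{equation}
If $\ve>0$, then $v^\ve\in C([0,T];H^2)$.
\end{lemma}

\begin{proof}
Local existence, uniqueness and the last assertion are proved in Lemma \ref{lem-local}. We estimate a solution $(w,v)$ defined on $[0,T']$ with $T'\le T$.

\emph{Step 1: signs.} For $y=w$ and for $y=\min\{w,0\}$, testing the first equation with $2y$ gives
\begin{equation}\label{basic}
\ddt\int e^vy^2+2\int e^vy_x^2=-\int e^vv_ty^2 .
\end{equation}
Take $y=\min\{w,0\}$. Since $v$ is bounded, the right side is at most $\int e^vy_x^2+c(1+\|v_t\|^2)\int e^vy^2$, with $c$ depending on the solution. Gronwall's inequality gives $y=0$, so $w\ge0$. Now $v_t=\ve v_{xx}-uv$ with $u\ge0$, and the maximum principle gives $0\le v\le\|v_0\|_\infty$. In particular $1\le e^v\le C$ and $\|w\|_1\le M$.

\emph{Step 2: the first energy estimate.} Take $y=w$ in \eqref{basic}. By \eqref{GN} the right side is at most $C\|v_t\|\|w\|_4^2\le C\|v_t\|\|w\|_{H^1}$. Testing also the second equation with $2v_t$, we obtain
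\[
\ddt\int e^vw^2+\|w_x\|^2\le C_1\|v_t\|^2+\|w\|^2,\qquad
\ve\ddt\|v_x\|^2+\|v_t\|^2\le C\|w\|^2 .
\]
Add $C_1$ times the second inequality to the first. Gronwall's inequality gives $\int_0^{T'}\|w\|_{H^1}^2\,\mathrm dt\le C$.

\emph{Step 3: the second energy estimate.} The flux $J=e^vw_x$ vanishes on $\partial\I$ and $J_x=e^v(w_t+wv_t)$. Hence $\|J\|_\infty\le\|J_x\|_1\le C(\|w_t\|+\|w\|\|v_t\|)$. Testing the first equation with $2w_t$ yields
\[
\ddt\int e^vw_x^2+2\int e^vw_t^2=\int v_tJw_x-2\int e^vwv_tw_t\le\|w_t\|^2+C\|w\|_{H^1}^2\|v_t\|^2 .
\]
The integration by parts used here is justified by approximating $w$ in $X_{T'}$ by the partial sums of its cosine series. Next differentiate the second equation in $t$, using (H2) of Appendix \ref{app-tools} if $\ve>0$. Since $wf'(v)\ge0$,
\[
\ddt\|v_t\|^2\le-2\int\big(f(v)w_t+wf'(v)v_t\big)v_t\le\|w_t\|^2+C\|v_t\|^2 .
\]
Adding the two inequalities gives
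\[
\ddt\Big(\int e^vw_x^2+\|v_t\|^2\Big)\le C\big(1+\|w\|_{H^1}^2\big)\|v_t\|^2 .
\]
Since $v_t|_{t=0}=\ve v_{0xx}-u_0v_0$ is bounded in $L^2$, Step 2 and Gronwall's inequality prove \eqref{unif}.

\emph{Step 4: continuation.} If $\ve>0$, the second equation and \eqref{unif} give $\|v\|_{H^2}\le C/\ve$. If $\ve=0$, then
\begin{equation}\label{flow}
v(x,t)=\Theta\Big(v_0(x),\int_0^tw(x,s)\,\mathrm ds\Big),
\end{equation}
where $\Theta(a,s)$, $a,s\ge0$, is the smooth solution of $\Theta_s=-f(\Theta)$, $\Theta(a,0)=a$. This gives $\|v\|_{H^1}\le C$. In both cases Lemma \ref{lem-local} extends the solution to $[0,T]$ in steps of fixed length.
\end{proof}

We need slightly more regularity of the outer profile. The factor $t$ below takes the place of compatibility conditions.

\begin{lemma}\label{lem-outer}
We have $\|v^0\|_{H^2}+t\|w^0_x\|_\infty\le C$ and $t\|w^0_t\|_\infty\in L^2(0,T)$.
\end{lemma}

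\begin{proof}
Both arguments of $\Theta$ in \eqref{flow} are bounded in $H^2$, so $v^0$ is too. The function $y=tw^0$ has zero initial and Neumann data, and
\[
y_t-y_{xx}=w^0+t\big(v^0_xw^0_x+(w^0)^2f(v^0)\big)\in L^2_TH^1,
\]
because $H^1$ is an algebra. By (H3), $y_x\in X_T$. Thus $tw^0_x$ is bounded and $tw^0_t=y_t-w^0\in L^2_TH^1$.
\end{proof}

The next lemma shows that the layer is $O(t)$, which compensates for this factor. Write
\[
N(x,t,b)=w^0(x,t)\big[f(v^0(x,t)+b)-f(v^0(x,t))\big],
\]
so that the equation in \eqref{layer} is $b_t=b_{zz}-N(0,t,b)$.

\begin{lemma}\label{lem-layer}
Problem \eqref{layer} has a unique solution $v^{B,0}\in X_T(\mathbb R_+)$. It satisfies
\[
0\le v^{B,0}\le Cte^{-z},\qquad e^zv^{B,0}\in X_T(\mathbb R_+).
\]
The same holds for $v^{b,0}$, with $-\xi$ in place of $z$.
\end{lemma}

\begin{proof}
The boundary value $h=v_*-v^0(0,\cdot)$ satisfies $h(0)=0$ and $0\le h'\le L:=\max w^0f(v^0)$. Replace $N(0,t,b)$ by
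\[
\widetilde N(t,b)=N\big(0,t,\min\{b_+,LTe^T\}\big),
\]
which is nonnegative, globally Lipschitz in $b$, and zero for $b\le0$. With $b=e^{-z}y+he^{-2z}$ the problem becomes
\[
y_t-y_{zz}=-2y_z+y+(4h-h')e^{-z}-e^z\widetilde N(t,e^{-z}y+he^{-2z}),\qquad y|_{z=0}=y|_{t=0}=0 .
\]
As a function of $y$, the right side is globally Lipschitz from $H^1(\mathbb R_+)$ to $L^2(\mathbb R_+)$ and bounded at $y=0$, uniformly in $t$. By (H1), the contraction principle on successive intervals of fixed length gives a solution $y\in X_T(\mathbb R_+)$.

Testing the equation for $b$ with $\min\{b,0\}$ gives $b\ge0$. The function $b-Lte^{t-z}$ is a subsolution of the heat equation with nonpositive initial and boundary values. Testing with its positive part gives $b\le Lte^{t-z}$, so the truncation is inactive. Finally, functions in $X_T(\mathbb R_+)$ are bounded and $N$ is locally Lipschitz in $b$. Uniqueness thus follows from the $L^2$ estimate for a difference of solutions.
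\end{proof}

By Lemmas \ref{lem-global}--\ref{lem-layer}, the $\ve$-independent function
\begin{equation}\label{g}
g(t)=1+\|w^0_{xx}\|+\|w^0_t\|+t\|w^0_t\|_\infty+\|e^zv^{B,0}_t\|_{L^2(\mathbb R_+)}+\|e^{-\xi}v^{b,0}_t\|_{L^2(\mathbb R_-)}
\end{equation}
belongs to $L^2(0,T)$.

\section{Convergence of boundary layers}\label{sec-conv}

\subsection{Reformulation of the problem}
Let $\delta=\sqrt\ve\in(0,1)$. Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1/3,1]$. Define the localized layers
\begin{align*}
\beta&=\chi(x)v^{B,0}(z,t)+\chi(1-x)v^{b,0}(\xi,t),\\
\Lambda&=\chi(x)\varphi^{B,1}(z,t)+\chi(1-x)\varphi^{b,1}(\xi,t),
\end{align*}
and the errors
\[
\Phi=\varphi^\ve-\varphi^0-\delta\Lambda,\qquad W=w^\ve-w^0,\qquad V=v^\ve-v^0-\beta .
\]
All three errors vanish at $t=0$. Moreover $W,V\in X_T$, and $W_x=V=0$ on $\partial\I$. Put
\begin{align*}
q&=e^{v^\ve}-e^{v^0}=e^{v^0}(e^{\beta+V}-1), & R&=\beta_t-\ve\beta_{xx}+N(x,t,\beta)-\ve v^0_{xx},\\
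F&=w^0f(v^0+\beta)-w^\ve f(v^\ve), & S&=u^0(e^\beta-1)-\delta\Lambda_x .
\end{align*}
Subtracting the case $\ve=0$ from \eqref{wsys} and \eqref{flux}, we find
\begin{gather}
(e^{v^\ve}W)_t-(e^{v^\ve}W_x)_x=-(qw^0)_t+(qw^0_x)_x,\label{eqW}\\
V_t-\ve V_{xx}=F-R,\label{eqV}\\
\Phi_t=e^{v^\ve}W_x+qw^0_x-\delta\Lambda_t,\qquad \Phi_x=e^{v^\ve}W+u^0e^\beta(e^V-1)+S.\label{eqPhi}
\end{gather}
The functions $w^\ve,v^\ve,w^0,v^0,\beta$ are uniformly bounded by Section \ref{sec-reg}. Therefore
\begin{equation}\label{lip}
|q|\le C(\beta+|V|),\qquad |F|\le C(|W|+|V|).
\end{equation}
The theorems will follow from the next statement.

\begin{proposition}\label{prop}
Problem \eqref{outer1} has a unique solution in $X_T\times Y_T$, and on $[0,T]$
\[
\|V\|_\infty\le C\delta,\qquad \|\Phi_x\|_\infty\le C\delta^{1/2},\qquad \|\Phi-\delta\varphi^{I,1}\|_\infty\le C\delta^{5/4}.
\]
\end{proposition}

\subsection{A priori estimates}

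\subsubsection{Estimates on the error terms}
Let $E(x)=\exp\big(-\min\{x,1-x\}/(2\delta)\big)$. Then $\|E\|_1\le4\delta$ and $\|E\|^2\le2\delta$.

\begin{lemma}\label{lem-res}
With $g$ as in \eqref{g},
\begin{gather}
0\le\beta\le CtE^2,\qquad |\beta w^0_x|\le Cg\delta^{1/2}E,\qquad \|\beta_t\|_1\le Cg\delta,\qquad |\Lambda_t|\le CgE,\label{res1}\\
\|R\|\le C\delta^{3/2},\qquad |S|\le C\delta E.\label{res2}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we work on $[0,1/2]$. There $E^2=e^{-z}$, $\beta=\chi b$ with $b=v^{B,0}$, and $\Lambda=\chi\varphi^{B,1}$.

The first bound is Lemma \ref{lem-layer}. Since $w^0_x(0,t)=0$, we have $|w^0_x|\le x^{1/2}\|w^0_{xx}\|\le g(\delta z)^{1/2}$, which gives the second. By the Cauchy--Schwarz inequality, $\int_z^\infty|b_t|\,\mathrm dy\le ge^{-z}$. Taking $z=0$ and changing variables gives the third bound. The fourth follows by integrating
\[
|u^{B,0}_t|\le C(1+\|w^0_t\|_\infty)\,b+C|b_t|\le Cge^{-z}+C|b_t|
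\]
over $(z,\infty)$.

For \eqref{res2}, set $P(x,t,b)=u^0(x,t)(e^b-1)$. By \eqref{layer} and \eqref{ulayer},
\begin{align*}
R&=\big[N(x,t,\chi b)-\chi N(0,t,b)\big]-2\delta\chi'b_z-\ve\chi''b-\ve v^0_{xx},\\
S&=\big[P(x,t,\chi b)-\chi P(0,t,b)\big]-\delta\chi'\varphi^{B,1}.
\end{align*}
Both $N$ and $P$ have the form $b\,A(w^0,v^0,b)$ with $A$ smooth. By Lemma \ref{lem-outer}, $w^0$, $v^0$ and $\chi$ are Lipschitz in $x$ with constant $C/t$. Hence the absolute value of each bracket is
\[
\chi b\,\big|A(w^0(x,t),v^0(x,t),\chi b)-A(w^0(0,t),v^0(0,t),b)\big|\le Cb\,\frac xt\le C\delta ze^{-z}\le C\delta E .
\]
For the other terms use $|\varphi^{B,1}|\le Ce^{-z}$, $\|v^0_{xx}\|\le C$ and
\[
\|b_z(\cdot/\delta,t)\|\le\delta^{1/2}\|b_z(\cdot,t)\|_{L^2(\mathbb R_+)}\le C\delta^{1/2}.\qedhere
\]
\end{proof}

\subsubsection{Leading-order estimates}
We now repeat Step 2 of Lemma \ref{lem-global} for the errors.

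\begin{lemma}\label{lem-main}
We have
\[
\|W\|_{L^\infty_TL^2}+\|W\|_{L^2_TH^1}+\|V_t\|_{L^2_TL^2}+\|V\|_{L^\infty_TL^\infty}\le C\delta .
\]
\end{lemma}

\begin{proof}
Since $q_t=v^0_tq+e^{v^\ve}(\beta_t+V_t)$ and $v^0_t$ is bounded, \eqref{lip} gives
\[
|(qw^0)_t|\le C(|\beta_t|+|V_t|)+C(\beta+|V|)(1+|w^0_t|).
\]
By \eqref{res1}, $\|\beta w^0_t\|_1\le C\delta t\|w^0_t\|_\infty\le Cg\delta$ and $\|\beta w^0_x\|\le Cg\delta$. Also $\|w^0_t\|+\|w^0_x\|_\infty\le g$. Thus
\begin{equation}\label{source}
\|(qw^0)_t\|_1\le C\|V_t\|+Cg(\delta+\|V\|),\qquad \|qw^0_x\|\le Cg(\delta+\|V\|).
\end{equation}
Test \eqref{eqW} with $2W$. The boundary terms vanish because $W_x=w^0_x=0$ on $\partial\I$. Using $\|v^\ve_t\|\le C$, $\|W\|_\infty\le C\|W\|_{H^1}$ and \eqref{source}, we get
\begin{align*}
\ddt\int e^{v^\ve}W^2+2\int e^{v^\ve}W_x^2
&=-\int e^{v^\ve}v^\ve_tW^2-2\int(qw^0)_tW-2\int qw^0_xW_x\\
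&\le C\big(\|W\|+\|V_t\|+g\|V\|+g\delta\big)\|W\|_{H^1}.
\end{align*}
By Young's inequality,
\begin{equation}\label{enW}
\ddt\int e^{v^\ve}W^2+\|W_x\|^2\le C_2\|V_t\|^2+Cg^2\big(\|W\|^2+\|V\|^2+\delta^2\big).
\end{equation}
Test \eqref{eqV} with $2(V_t+V)$. By \eqref{lip} and \eqref{res2},
\begin{equation}\label{enV}
\ddt\big(\|V\|^2+\ve\|V_x\|^2\big)+\|V_t\|^2\le C\big(\|W\|^2+\|V\|^2+\delta^3\big).
\end{equation}
Add $C_2+1$ times \eqref{enV} to \eqref{enW}. Since $g^2\in L^1(0,T)$, Gronwall's inequality bounds the first three norms in the lemma.

For the last one, apply Duhamel's formula and (H4) to \eqref{eqV}:
\begin{align*}
\|V(t)\|_\infty&\le\int_0^t\Big(\|F(s)\|_\infty+\delta^{-1/2}(t-s)^{-1/4}\|R(s)\|\Big)\mathrm ds\\
&\le C\|W\|_{L^2_TH^1}+C\delta+C\int_0^t\|V(s)\|_\infty\,\mathrm ds .
\end{align*}
Gronwall's inequality gives $\|V\|_\infty\le C\delta$.
\end{proof}

By \eqref{eqPhi} and \eqref{res2} we now have $|\Phi_x|\le C(|W|+\delta)$. By \eqref{Agmon} and \eqref{unif}, $\|W\|_\infty^2\le C\|W\|\|W\|_{H^1}\le C\delta$. Using also \eqref{res1} and \eqref{source} for $\Phi_t$, we conclude that
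\begin{equation}\label{Phibounds}
\|\Phi_x\|_\infty\le C\delta^{1/2},\qquad \|\Phi_x\|\le C\delta,\qquad \|\Phi_t\|_{L^2_TL^2}\le C\delta .
\end{equation}
These estimates suffice for \eqref{exp-b} and \eqref{exp-c}. The next two lemmas are needed only for \eqref{exp-a}.

\subsubsection{First-order estimates}
Linearize \eqref{flux} and $v_t=-wf(v)$ at the outer profile. This gives the operator $\cL=(\cL_1,\cL_2,\cL_3)$, which acts on triples $Z=(\psi,\omega,\nu)$ by
\begin{align*}
\cL_1Z&=\psi_t-e^{v^0}(\omega_x+w^0_x\nu),\\
\cL_2Z&=\psi_x-e^{v^0}(\omega+w^0\nu),\\
\cL_3Z&=\nu_t+f(v^0)\omega+w^0f'(v^0)\nu .
\end{align*}
It is bounded from the Hilbert space $\mathcal Z$ to $\mathcal F$, where
\[
\mathcal Z=H^1(\I\times(0,T))\times L^2_TH^1\times H^1(0,T;L^2),\qquad
\mathcal F=L^2_TL^1\times L^2_TL^2\times L^2_TL^2 .
\]

\begin{lemma}\label{lem-lin}
Let $Z=(\psi,\omega,\nu)\in\mathcal Z$ satisfy $\psi|_{\partial\I}=0$ and $\psi|_{t=0}=\nu|_{t=0}=0$. Then
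\[
\|\psi\|_{L^\infty_TL^2}+\|\nu\|_{L^\infty_TL^2}\le C\|\cL Z\|_{\mathcal F}.
\]
\end{lemma}

\begin{proof}
Write $r_i=\cL_iZ$, so that $\omega=e^{-v^0}(\psi_x-r_2)-w^0\nu$. Multiply $\cL_1Z=r_1$ by $e^{-v^0}\psi$, integrate $\omega_x\psi$ by parts, and substitute for $\omega$. Since $\|\psi\|_\infty\le\|\psi_x\|$ and $\|w^0_x\|\le C$,
\begin{align*}
&\frac12\ddt\int e^{-v^0}\psi^2+\int e^{-v^0}\psi_x^2\\
&\qquad=-\frac12\int e^{-v^0}v^0_t\psi^2+\int(w^0\nu+e^{-v^0}r_2)\psi_x+\int(w^0_x\nu+e^{-v^0}r_1)\psi\\
&\qquad\le C\|\psi\|^2+C\big(\|\nu\|+\|r_1\|_1+\|r_2\|\big)\|\psi_x\| .
\end{align*}
Multiplying $\cL_3Z=r_3$ by $2\nu$ gives
\[
\ddt\|\nu\|^2\le C\|\nu\|\big(\|\psi_x\|+\|\nu\|+\|r_2\|+\|r_3\|\big).
\]
Add the two inequalities, absorb $\|\psi_x\|$ by Young's inequality, and apply Gronwall's inequality.
\end{proof}

The errors have size $\delta$, and their equations differ from the linearized ones mainly in a set of width $\delta$. This gains a factor $\delta^{1/2}$.

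\begin{lemma}\label{lem-defect}
We have $\|\cL(\Phi,W,V)\|_{\mathcal F}\le C\delta^{3/2}$.
\end{lemma}

\begin{proof}
Let $k=\|W\|_{H^1}+g\delta$, so that $\|k\|_{L^2(0,T)}\le C\delta$ by Lemma \ref{lem-main}. Put $\ell=f(v^0)W+w^0f'(v^0)V$ and $r=F+\ell-R$. By \eqref{eqV} and \eqref{eqPhi}, the components of $\cL(\Phi,W,V)$ are
\begin{align*}
r_1&=qW_x+(q-e^{v^0}V)w^0_x-\delta\Lambda_t,\\
r_2&=qW+u^0\big[e^\beta(e^V-1)-V\big]+S,\\
r_3&=\ve V_{xx}+r .
\end{align*}
Here
\[
F+\ell=-\big[f(v^\ve)-f(v^0)\big]W-w^0\big[f(v^0+\beta+V)-f(v^0+\beta)-f'(v^0)V\big].
\]
Since $|V|\le C\delta$ and $\beta\le CE$, Taylor's formula and \eqref{res2} give
\begin{gather*}
|q|\le C(E+\delta),\qquad |q-e^{v^0}V|\le C(\beta+\delta^2),\\
|r_2|+|F+\ell|\le C(E+\delta)(|W|+\delta).
\end{gather*}
Now $\|E+\delta\|\le C\delta^{1/2}$, and $\|\beta w^0_x\|_1+\delta\|\Lambda_t\|_1+\|R\|\le Cg\delta^{3/2}$ by Lemma \ref{lem-res}. Hence
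\begin{equation}\label{rbound}
\|r_1\|_1+\|r_2\|+\|r\|\le C\delta^{1/2}k .
\end{equation}

It remains to bound $m=\ve\|V_{xx}\|$. Put $a=\delta\|V_x\|$ and test $V_t-\ve V_{xx}=r-\ell$ with $-2\ve V_{xx}$:
\[
\ddt a^2+2m^2=2\ve\big[\ell V_x\big]_{x=0}^{x=1}-2\ve\int\ell_xV_x-2\ve\int rV_{xx}.
\]
Since $w^0,v^0$ are bounded in $H^1$ and $|V|\le C\delta$, we have $\|\ell\|_\infty\le Ck$ and $\|\ell_x\|\le C(k+\|V_x\|)$. By Rolle's theorem $V_x$ has a zero, so \eqref{Agmon} gives
\[
\ve\|V_x\|_\infty\le(2\delta am)^{1/2}\le\delta^{1/2}(a+m).
\]
Together with \eqref{rbound}, this yields
\[
\ddt a^2+2m^2\le C\delta^{1/2}k(a+m)+Ca^2\le m^2+Ca^2+C\delta k^2 .
\]
Gronwall's inequality gives $\int_0^Tm^2\,\mathrm dt\le C\delta^3$. This and \eqref{rbound} prove the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
The bounds on $V$ and $\Phi_x$ are contained in Lemma \ref{lem-main} and \eqref{Phibounds}. Let $\mathcal A$ be the closed affine subspace of $\mathcal Z$ defined by
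\[
\psi(0,t)=-\varphi^{B,1}(0,t),\qquad \psi(1,t)=-\varphi^{b,1}(0,t),\qquad \psi|_{t=0}=\nu|_{t=0}=0 .
\]
It does not depend on $\ve$, and it contains $Z^\ve=\delta^{-1}(\Phi,W,V)$. By Lemma \ref{lem-main} and \eqref{Phibounds}, $Z^\ve$ is bounded in $\mathcal Z$. Along some sequence $\ve\to0$ it therefore converges weakly to a limit
\[
Z=(\varphi^{I,1},w^{I,1},v^{I,1})\in\mathcal A .
\]
Lemma \ref{lem-defect} gives $\cL Z=0$, and \eqref{Phibounds} gives $\|\varphi^{I,1}_x\|\le C$.

The equation $\cL_3Z=0$ is a linear ordinary differential equation for $v^{I,1}$, with coefficient in $C([0,T];H^1)$ and source in $L^2_TH^1$. Hence $v^{I,1}\in Y_T$. Then $\cL_2Z=0$ gives $\varphi^{I,1}\in L^2_TH^2$, so $\varphi^{I,1}\in X_T$. It also gives
\[
w^{I,1}=e^{-v^0}\varphi^{I,1}_x-w^0v^{I,1}.
\]
Substituting this into $\cL_1Z=\cL_3Z=0$ produces exactly the two equations in \eqref{outer1}. Conversely, the same formula turns any solution of \eqref{outer1} in $X_T\times Y_T$ into a zero of $\cL$ in $\mathcal A$. The solution is thus unique by Lemma \ref{lem-lin}.

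Now let $\ve\in(0,1)$ be arbitrary. Apply Lemma \ref{lem-lin} to $(\Phi,W,V)-\delta Z$, whose first component is $\psi=\Phi-\delta\varphi^{I,1}$. By Lemma \ref{lem-defect}, $\|\psi\|\le C\delta^{3/2}$. Since also $\|\psi_x\|\le C\delta$, \eqref{Agmon} gives
\[
\|\psi\|_\infty^2\le2\|\psi\|\|\psi_x\|\le C\delta^{5/2}.
\]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm1}}
The assertions about the profiles follow from Lemmas \ref{lem-global}--\ref{lem-layer} and Proposition \ref{prop}. Lemma \ref{lem-global} and \eqref{flux} provide a solution of \eqref{refor} in $L^\infty(0,T;H^2\times H^2)$.

For any solution in this class, $\varphi_x$, $v$ and $v_x$ are bounded. The difference $(\psi,\nu)$ of two such solutions therefore has zero initial and boundary values and satisfies
\[
|\psi_t-\psi_{xx}|+|\nu_t-\ve\nu_{xx}|\le c\big(|\psi_x|+|\nu_x|+|\nu|\big)
\]
for some constant $c$. Since $\ve>0$, testing with $\psi$ and $\nu$ and applying Gronwall's inequality gives $\psi=\nu=0$.

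It remains to remove the cutoff. On $[0,1]$ we have $(1-\chi(x))e^{-z}\le Cxe^{-z}\le C\delta$, and similarly at the right end. By Lemma \ref{lem-layer} and \eqref{ulayer},
\[
|\beta-v^{B,0}-v^{b,0}|+|\Lambda-\varphi^{B,1}-\varphi^{b,1}|+|\delta\Lambda_x-\varphi^{B,1}_z-\varphi^{b,1}_\xi|\le C\delta .
\]
As $\delta=\ve^{1/2}$, Proposition \ref{prop} now gives \eqref{exp}. \qed

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem-global}, the pair $(u^\ve,v^\ve)$ with $u^\ve=e^{v^\ve}w^\ve=\varphi^\ve_x+M$ is a strong solution of \eqref{orig} in the stated class. Its expansions are \eqref{exp-b} and \eqref{exp-c}.

For a general solution in this class, the first equation and the zero-flux condition mean that
\[
\ddt\int u\zeta=-\int(u_x-uv_x)\zeta_x\qquad\text{for all }\zeta\in H^1 .
\]
The choice $\zeta=1$ gives $\varphi(1,t)=0$. The choice $\zeta=\int_x^1\eta\,\mathrm dy$ with $\eta\in L^2$ gives $\varphi_t=u_x-uv_x$. Thus $(\varphi,v)$ solves \eqref{refor}, and uniqueness follows from Theorem \ref{thm1}. \qed

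\appendix

\section{Local existence}

\begin{lemma}\label{lem-local}
Fix $\ve\in[0,1)$ and let $w_0,v_0\in H^1$. If $\ve>0$, assume also that $v_0-v_*\in H^2\cap H^1_0$. Then \eqref{wsys} has a solution in $X_\tau\times Y_\tau$, where $\tau>0$ depends only on $\ve$ and on an upper bound for $\|w_0\|_{H^1}+\|v_0\|_{H^1}+\|\ve v_{0xx}\|$. On any interval $[0,T]$ there is at most one solution in $X_T\times Y_T$, and it satisfies $v\in C([0,T];H^2)$ if $\ve>0$.
\end{lemma}

\begin{proof}
Let $\tau\le1$. Given $(w,v)$ in the closed ball of radius $\rho$ about the origin of $X_\tau\times Y_\tau$, solve successively
\[
\hat v_t-\ve\hat v_{xx}=-wf(v),\qquad \hat w_t-\hat w_{xx}=v_xw_x-w\hat v_t,
\]
with the initial and boundary conditions of \eqref{wsys}. A fixed point of $(w,v)\mapsto(\hat w,\hat v)$ is a solution. In this proof $C$ depends on $\ve$, $\rho$ and the stated bound, but not on $\tau$.

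Since $H^1$ is an algebra, $\|wf(v)\|_{L^2_\tau H^1}\le C\tau^{1/2}$. Hence $\|\hat v-v_0\|_{Y_\tau}\le C\tau^{1/2}$. This follows from (H1) applied to $\hat v-v_0$ if $\ve>0$, and by integration in $t$ if $\ve=0$. By \eqref{Agmon}, $\|w_x\|_{L^2_\tau L^\infty}\le C\tau^{1/4}\|w\|_{X_\tau}$. Thus $\|v_xw_x-w\hat v_t\|_{L^2_\tau L^2}\le C\tau^{1/4}$, and (H1) gives
\[
\|\hat w\|_{X_\tau}+\|\hat v\|_{Y_\tau}\le c_0\big(\|w_0\|_{H^1}+\|v_0\|_{H^1}\big)+C\tau^{1/4}
\]
with an absolute constant $c_0$. For two arguments at distance $D$, the same inequalities give
\[
\|\hat v_1-\hat v_2\|_{Y_\tau}\le C\tau^{1/2}D,\qquad \|\hat w_1-\hat w_2\|_{X_\tau}\le C\tau^{1/4}D .
\]
So for every large $\rho$, the map is a contraction of the ball once $\tau$ is small.

Every solution in $X_T\times Y_T$ has $(wf(v))_t\in L^2_TL^2$. If $\ve>0$, (H2) then gives $v\in C([0,T];H^2)$. The argument above can therefore be restarted at any time. Any two solutions lie in a common ball, so they coincide.
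\end{proof}

\section{Some analytic tools}\label{app-tools}

For $y\in H^1(\I)$, integrating $(y^2)_x$ gives
\begin{equation}\label{Agmon}
\|y\|_\infty^2\le C\|y\|\|y\|_{H^1},\qquad\text{and}\qquad \|y\|_\infty^2\le2\|y\|\|y_x\|\ \text{ if $y$ has a zero in }[0,1].
\end{equation}
Since $\|y\|^2\le\|y\|_\infty\|y\|_1$, the first inequality implies $\|y\|_\infty^3\le C\|y\|_1\|y\|_{H^1}^2$. Hence
\begin{equation}\label{GN}
\|y\|_4^2\le\|y\|_\infty^{3/2}\|y\|_1^{1/2}\le C\|y\|_1\|y\|_{H^1}.
\end{equation}
We also use the embedding $L^2_TH^2\cap H^1(0,T;L^2)\subset C([0,T];H^1)$ and four standard facts about
\[
y_t-\kappa y_{xx}=G,\qquad y|_{t=0}=y_0,
\]
with constant $\kappa>0$ and homogeneous Dirichlet or Neumann conditions. The first three follow from sine and cosine expansions, or from the sine transform on $\mathbb R_+$ (cf.\ \cite[\S7.1.3]{Evans}).
\begin{itemize}
\item[(H1)] On $\I$ or $\mathbb R_+$, let $G\in L^2_TL^2$ and $y_0\in H^1$, with $y_0\in H^1_0$ in the Dirichlet case. There is a unique solution $y\in X_T$, and $\|y\|_{X_T}\le c(\|y_0\|_{H^1}+\|G\|_{L^2_TL^2})$. The constant $c$ depends only on $\kappa$ and an upper bound for $T$.
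\item[(H2)] In the Dirichlet case on $\I$, if also $y_0\in H^2$ and $G_t\in L^2_TL^2$, then $y\in C([0,T];H^2)\cap C^1([0,T];L^2)$. Moreover $\|y_t\|^2$ is absolutely continuous and $\ddt\|y_t\|^2\le2\int G_ty_t$.
\item[(H3)] In the Neumann case on $\I$, if $y_0=0$ and $G\in L^2_TH^1$, then $y_x$ solves the Dirichlet problem with source $G_x$. In particular $y_x\in X_T$.
\item[(H4)] The Dirichlet heat kernel of $\I$ lies between $0$ and the Gaussian kernel. Hence, in the Dirichlet case with $G=0$, we have $\|y(t)\|_\infty\le\min\{\|y_0\|_\infty,(\kappa t)^{-1/4}\|y_0\|\}$.
\end{itemize}

\end{document}
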